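# Décalage and the Yoneda Lemma for $\mathcal D$-Simplicial Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rasekh's theorem on coCartesian fibrations of $(\infty,n)$-categories, including its Yoneda lemma and Grothendieck construction. The proof rests on one lemma about extra degeneracies, which yields an explicit formula for the left fibration generated by a map. In non-Cartesian models of $(\infty,n)$-categories, two parts of the theorem fail when read literally. We give a counterexample and prove corrected forms.

## 1. Introduction

### 1.1. Functors and Their Fibrations

A homotopy coherent functor is usually harder to write down than the fibration it classifies. For functors valued in spaces the two are equivalent by Lurie's straightening theorem [Lu], which Heuts and Moerdijk [HM] later reproved more simply. Left fibrations of Segal spaces were developed by Kazhdan and Varshavsky [KV], Boavida de Brito [BdB] and Rasekh [Ra1].

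In [Ra2], Rasekh replaced spaces by simplicial presheaves on a small category $\mathcal D$ and then localized, obtaining a theory of fibrations for $(\infty,n)$-categories. Moser, Rasekh and Rovelli [MRR] build on it to straighten over more general bases. There are also versions internal to an $\infty$-topos. Martini's [Ma] takes straightening for spaces as an input. That of Cavallo, Riehl and Sattler [CRS] does not, but it treats diagrams indexed by ordinary categories.

### 1.2. The Main Theorem

Fix $0\le k\le n$ and put $\mathcal D=\Theta_k\times\Delta^{n-k}$. Let $\mathcal V$ be the category of simplicial presheaves on $\mathcal D$, and $s\mathcal V$ its category of simplicial objects. Let $\mathcal V_S$ be the model structure for $(\infty,n)$-categories. We prove the main theorem of [Ra2] in the following form.

**Theorem.** *Let $C\in s\mathcal V$ be an $(\infty,n+1)$-category. The category $s\mathcal V_{/C}$ carries a simplicial, left proper, combinatorial model structure (Definition 2.2), whose fibrant objects and weak equivalences we call coCartesian. It satisfies the following.*

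- **Enrichment:** *For $k=n$ it is enriched over $\mathcal V_S$ (Proposition 5.4).*
- **Fibrant Objects:** *These are the left fibrations whose fibers are $(\infty,n)$-categories (Corollary 5.2).*
- **Yoneda Lemma:** *Each slice $C_{c/}\to C$ is coCartesian, and evaluation $\underline{\mathrm{Map}}_{/C}(C_{c/},L)\to\mathrm{Fib}_cL$ is an equivalence for every coCartesian fibration $L$ (Corollaries 3.3 and 5.2).*
- **Dwyer–Kan Equivalences:** *Between left fibrations whose fibers are Segal $(\infty,n)$-categories, the coCartesian equivalences are the fiberwise Dwyer–Kan equivalences (Corollary 5.7).*
- **Recognition Principle:** *A map $Y\to Z$ of tame objects over $C$ is a coCartesian equivalence exactly when every $|Y\times_CC_{/c}|\to|Z\times_CC_{/c}|$ is a weak equivalence in $\mathcal V_S$ (Theorem 5.6).*
- **Twisted Arrows:** *The map $\mathrm{Tw}(C)\to C^{op}\times C$ is coCartesian, with fibers the mapping objects $C(x,y)$ (Proposition 3.4 and Corollary 5.2).*
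- **Invariance:** *Base change along a Dwyer–Kan equivalence of Segal $(\infty,n+1)$-categories is a Quillen equivalence (Theorem 5.8).*
- **Exponentiability:** *For $k=n$, pullback along a left or right fibration $R\to C$ is left Quillen for the model structures of $(\infty,n+1)$-categories (Theorem 6.2).*
- **Grothendieck Construction:** *For every small $\mathcal V$-category $\mathcal A$ there are left Quillen equivalences (Theorem 4.1)*
$$\mathrm{Fun}(\mathcal A,\mathcal V)_S\xrightarrow{\ \int\ }s\mathcal V_{/N\mathcal A}\xrightarrow{\ T\ }\mathrm{Fun}(\mathcal A,\mathcal V)_S .$$
*For $k=n$ they give equivalences of $(\infty,n+1)$-categories $\mathrm{Fun}(C,\mathrm{Cat}_{(\infty,n)})\simeq\mathrm{coCart}(C)$ and $\mathrm{Fun}(C^{op},\mathrm{Cat}_{(\infty,n)})\simeq\mathrm{Cart}(C)$, and the mapping functor corresponds to $\mathrm{Tw}(C)$ (Theorem 6.3).*
- **Universality and Univalence:** *The fibration $(\mathrm{Cat}_{(\infty,n)})_{*/}\to\mathrm{Cat}_{(\infty,n)}$ is universal and univalent (Theorem 6.3).*

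For $k=n$ this is the statement of [Ra2]. For $k<n$ we have made two corrections, and Example 5.9 shows that both are needed.

1. The recognition principle is restricted to *tame* objects (Section 5.2). These include all Segal $(\infty,n+1)$-categories and all Segal coCartesian fibrations. For $k=n$ every object is tame.
2. We define $\mathrm{Fun}(\mathcal A,\mathcal V)_S$ as a localization of the projective model structure. In [Ra2] it is also described as having objectwise weak equivalences and fibrations. The descriptions agree for $k=n$, but in general the second does not define a model structure.

### 1.3. One Formula for Left Fibrations

The proof in [Ra2] imports the theory of [Ra1] level by level and builds a strict Grothendieck construction. It then obtains the localized recognition and invariance theorems by strictifying the base.

We replace all of this by a formula. If $C$ satisfies the Segal condition, the left fibration generated by $Y\to C$ is
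$$(PY)_m=\big|\,[r]\mapsto Y_r\times_{C_r}C_{r+1+m}\,\big| .$$
This is proved by comparing $PY$ with the realization of $Y_{r+1+m}$, using one extra degeneracy on each side. The Yoneda lemma is the case $r=0$ of the argument. The Grothendieck construction follows from the identity $\int T=P$. Recognition and invariance are read off from the fibers of $P$, and exponentiability uses $P$ over a simplex. Strictification enters only in Section 6.2, to give a strict model for the $(\infty,n+1)$-category of functors.

The ingredients are classical. The object $Y_{r+1+m}$ is Illusie's total décalage [Il], and we use it much as Quillen does in proving his Theorem A [Qu]. The formula for $P$ is a form of the pointwise formula for Kan extensions, which [BdB] treats for Segal spaces. The functors $\int$ and $T$ are those of [Ra2], with precursors in [HM] and [BdB]. Our contribution is to derive the whole theorem from this one computation.

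### 1.4. Outline and Background

Section 2 fixes definitions. Sections 3 and 4 prove the formula and the Grothendieck construction for any small category $\mathcal D$. Sections 5 and 6 treat $(\infty,n)$-categories.

We assume standard model category theory [Hi]. Beyond it we quote five facts (F1)–(F5) about models of higher categories, none of which concerns fibrations. No proof below uses a result of [Ra1] or [Ra2], and Sections 3–5 use no straightening theorem.

### 1.5. Notation

We write $h_d\in\mathcal V$ for the representable on $d$, and regard objects of $\mathcal V$ as constant simplicial objects. The $m$-simplex $F[m]$, its spine $G[m]$ and the nerve $E$ of the free isomorphism are regarded as degreewise discrete objects of $s\mathcal V$.

For $X\in s\mathcal V$ and a simplicial set $K$, let $X[K]\in\mathcal V$ be the weighted limit, so that $X[F[m]]=X_m$. The object $\underline{\mathrm{Map}}_{/X}(Y,L)\in\mathcal V$ has value $\mathrm{Map}_{/X}(h_d\times Y,L)$ at $d$. Homotopy fibers are denoted $\mathrm{Fib}_x$. For $L\to X$ in $s\mathcal V$, the symbol $\mathrm{Fib}_xL$ means the homotopy fiber of $L_0\to X_0$.

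## 2. A Review of Realizations, Fibrations and Models

This section collects the definitions and the quoted results.

### 2.1. Realizations and Localizations

We give $\mathcal V$ and $s\mathcal V$ the injective model structures. Their cofibrations are the monomorphisms, and we call their weak equivalences *level equivalences*. Relative latching maps of monomorphisms are monomorphisms, so the structure on $s\mathcal V$ is also the Reedy structure. In particular, $X[K']\to X[K]$ is a fibration when $X$ is fibrant and $K\subset K'$.

The realization $|W|$ of a simplicial object in simplicial presheaves is its diagonal. We use three properties.

- **(R1)** Realization commutes with colimits and pullbacks. It takes degreewise weak equivalences to weak equivalences in any simplicial model structure whose cofibrations are the monomorphisms.
- **(R2)** If an augmented simplicial object $W\to W_{-1}$ has an extra degeneracy, then $|W|\to W_{-1}$ is a level equivalence.
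- **(R3)** Realization commutes with homotopy base change along a fixed map. To see this, replace the map by a fibration and apply (R1).

Let $\mathcal M_S$ be a left Bousfield localization at maps between cofibrant objects. We use the following from [Hi, Chapter 3].

- **(L1)** A left Quillen functor on $\mathcal M$ is left Quillen on $\mathcal M_S$ if it takes $S$ to weak equivalences. A left Quillen equivalence stays one after localizing at $S$ and at the image of $S$.
- **(L2)** Localization does not change the weak equivalences or fibrations between local fibrant objects. Hence, for $K$ fibrant in $\mathcal M_S$, the slice $(\mathcal M_S)_{/K}$ is the localization of $\mathcal M_{/K}$ at the maps of $S$ over $K$: the cofibrations and fibrant objects agree.

### 2.2. Left Fibrations

**Definition 2.1.** A map $L\to X$ in $s\mathcal V$ is a *left morphism* if restriction to the initial vertex gives level equivalences $L_m\to L_0\times^h_{X_0}X_m$. It is a *left fibration* if it is also an injective fibration. Right morphisms and right fibrations are defined using the final vertex.

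**Definition 2.2.** The *covariant model structure* on $s\mathcal V_{/X}$ is the localization of the injective one at all maps $h_d\times F[0]\to h_d\times F[m]\to X$, where the first arrow is the initial vertex. For a set $S$ of monomorphisms of $\mathcal V$, the *$S$-covariant model structure* is the further localization at all $M\to M'\to X$ with $M\to M'$ in $S$.

As localizations, both are simplicial, left proper and combinatorial. By the ordinary Yoneda lemma, the covariantly fibrant objects are the left fibrations. Every left morphism is level equivalent to a left fibration. So a map of left morphisms is a covariant equivalence if and only if it is a level equivalence, and this can be tested in degree $0$.

For a left fibration $L$, the map $L_m\to L_0\times_{X_0}X_m$ is a trivial fibration. Applying $\mathrm{Map}_{/X_m}(B,-)$ shows that, for every $B\in\mathcal V$ and every map $B\times F[m]\to X$,
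$$B\times F[0]\to B\times F[m]\quad\text{is a covariant equivalence.}\tag{2.3}$$

The nerve of a $\mathcal V$-category $\mathcal A$ is given by $(N\mathcal A)_m=\coprod\mathcal A(c_0,c_1)\times\dots\times\mathcal A(c_{m-1},c_m)$.

**Definition 2.4.** A *Segal base* is either such a nerve, or an injectively fibrant $C\in s\mathcal V$ satisfying the Segal condition. Its *objects* are the maps $*\to C_0$, and $C(x,y)$ is the fiber of $C_1\to C_0\times C_0$.

For a Segal base, the map $C_{r+1+m}\to C_r\times C_m$ given by the front and back faces is a fibration or a coproduct of projections. So every pullback along it, or along either of its components, is a homotopy pullback.

### 2.3. Models of $(\infty,n)$-Categories

Let $\mathcal D=\Theta_k\times\Delta^{n-k}$, with terminal object $t$. Call $K\in\mathcal V$ *constant* if every $K(t)\to K(d)$ is a weak equivalence.

For $k=n$, let $S$ be Rezk's set of Segal maps, completeness map and their iterated suspensions [Re2]. In passing from $\mathcal D$ to $\mathcal D\times\Delta$, the set $S$ is replaced by the following four families [BR]:

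- **(a)** $F[m]\times(M\to M')$ for $M\to M'$ in $S$;
- **(b)** $h_d\times(G[m]\to F[m])$;
- **(c)** $F[0]\to E$;
- **(d)** $*\to h_d$.

Thus $S$ defines $(\infty,n)$-categories in $\mathcal V$, and (a)–(d) define $(\infty,n+1)$-categories in $s\mathcal V$. Omitting the completeness maps at every stage defines *Segal* $(\infty,n)$-categories. We write $\ell$ for a functorial fibrant replacement in $\mathcal V_S$. An object is *local* if it is level equivalent to a fibrant object of $\mathcal V_S$.

All sources and targets in $S$ have contractible homotopy colimit. This holds for representables, spines and $E$, and it is preserved by suspension and external products. Hence $\mathrm{Map}(M,K)\simeq K(t)$ for every such source or target $M$ and every constant fibrant $K$.

Dwyer–Kan equivalences of Segal $(\infty,n)$-categories are defined recursively, starting from weak equivalences of spaces. They are the maps that are Dwyer–Kan equivalences on mapping objects and essentially surjective on homotopy categories. Here the morphisms of the homotopy category are the equivalence classes of objects of the mapping objects. By induction, Dwyer–Kan equivalences are closed under products.

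- **(F1)** For $k=n$, the model structure $\mathcal V_S$ is Cartesian [Re2]. For every $k$ it is Quillen equivalent to that one [BR]. So products of $(\infty,n)$-categories preserve homotopy colimits in each variable.
- **(F2)** A map of Segal $(\infty,n)$-categories is an $S$-equivalence if and only if it is a Dwyer–Kan equivalence. See [Re1, Theorem 7.7] for $n=1$, [BR, Section 8] for the inductive step, and [Tu, Theorem 1.3] for $\Theta_n$. The comparison in [Ha2] passes between the indexing categories.
- **(F3)** For $n\geq 1$, $\Theta_n$ is a strict test category [CM]. In particular each $h_d\times h_{d'}$ has contractible homotopy colimit when $k=n$.

## 3. From Extra Degeneracies to the Yoneda Lemma

In this section $\mathcal D$ is any small category. We prove the formula for $P$ and describe the basic examples of left fibrations.

### 3.1. The Key Lemma

Let $\Delta_\bot\subset\Delta$ consist of the maps that preserve $0$. Adjoining a least element is a functor $\Delta\to\Delta_\bot$, $[m]\mapsto[1+m]$. A presheaf $W:\Delta_\bot^{op}\to\mathcal V$ therefore gives a simplicial object $W_{1+\bullet}$. The maps $[1+m]\to[0]$ give a map $\iota:W_0\to W_{1+\bullet}$.

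**Lemma 3.1.** *For every map $W_{1+\bullet}\to X$, the map $\iota$ is a covariant equivalence over $X$.*

*Proof.* First let $W=B\times\Delta_\bot(-,[j])$ with $B\in\mathcal V$. Since $\Delta_\bot([1+m],[j])=\Delta([m],[j])$, the map $\iota$ is $B\times F[0]\to B\times F[j]$, and (2.3) applies.

A general $W$ has a bar resolution with terms
$$\coprod_{[j_0]\to\dots\to[j_q]}W_{j_q}\times\Delta_\bot(-,[j_0]).$$
Its realization maps to $W$ by a level equivalence, by (R2). Both $W\mapsto W_0$ and $W\mapsto W_{1+\bullet}$ commute with coproducts and realization, so (R1) finishes the proof. ∎

### 3.2. The Left Fibration Generated by a Map

For $Y\to X$ in $s\mathcal V$ and $r\ge0$, define simplicial objects by
$$(Q^rY)_m=Y_{r+1+m},\qquad (P^rY)_m=Y_r\times_{X_r}X_{r+1+m}.$$
Here $[r+1+m]$ is the join of $[r]$ and $[m]$. The pullback uses the front face $[r]$, and the back face $[m]$ makes both objects lie over $X$. Both are simplicial in $r$, and we let $QY$ and $PY$ be their realizations in that direction. The back and front faces give natural maps over $X$
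$$Y\xleftarrow{\ \epsilon\ }QY\xrightarrow{\ \eta\ }PY .$$

**Theorem 3.2.**

1. *The map $\epsilon$ is a level equivalence. The maps $Y_r\to Q^rY$ and $Y_r\to P^rY$ that repeat the last vertex are covariant equivalences, and so is $\eta$.*
2. *If $X$ is a Segal base, then $P^rY$ and $PY$ are left morphisms over $X$.*

*In case (2) it follows that $P$ takes covariant equivalences to level equivalences, and that $\eta$ is a level equivalence whenever $Y$ is a left morphism.*

*Proof.* (1) For fixed $m$, the augmented simplicial object $Y_{\bullet+1+m}\to Y_m$ has an extra degeneracy, which repeats the first vertex of $[m]$. So $\epsilon$ is a level equivalence by (R2).

Now fix $r$, and regard $[r+j]$ as $[r]$ with its last vertex glued to the first vertex of $[j]$. This is functorial in $[j]\in\Delta_\bot$. Apply Lemma 3.1 to the presheaves
$$[j]\mapsto Y_{r+j}\qquad\text{and}\qquad[j]\mapsto Y_r\times_{X_r}X_{r+j}.$$
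It shows that $Y_r\to Q^rY$ and $Y_r\to P^rY$ are covariant equivalences. By two-out-of-three so is $Q^rY\to P^rY$, and by (R1) so is $\eta$.

(2) The Segal condition gives $X_{r+1+m}\simeq X_{r+1}\times^h_{X_0}X_m$. The pullbacks defining $P^rY$ are homotopy pullbacks, so $(P^rY)_m\simeq(P^rY)_0\times^h_{X_0}X_m$. By (R3) the same holds for $PY$.

The last sentence follows because covariant equivalences between left morphisms are level equivalences. ∎

### 3.3. Slices and Twisted Arrows

Let $C$ be a Segal base with an object $c$. Put
$$(C_{c/})_m=\{c\}\times_{C_0}C_{1+m},\qquad (C_{/c})_m=C_{m+1}\times_{C_0}\{c\}.$$
The slices in [Ra2] are defined using $C^{F[1]}$. They are level equivalent to ours over $C$, by the usual comparison of the two slice constructions.

**Corollary 3.3 (Yoneda lemma).** *The map $C_{c/}\to C$ is a left morphism with fibers $C(c,x)$, and a left fibration if $C$ is injectively fibrant. For $B\in\mathcal V$, the map $B\times\{c\}\to B\times C_{c/}$ is a covariant equivalence. For every left fibration $L$, evaluation $\underline{\mathrm{Map}}_{/C}(C_{c/},L)\to\mathrm{Fib}_cL$ is a level equivalence.*

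*Proof.* We have $B\times C_{c/}=P^0(B\times\{c\})$, so Theorem 3.2 applies. Taking $B=h_d$ gives the last claim. Finally, $C_{c/}\to C$ is a pullback of $C_{1+\bullet}\to C_0\times C$, whose $m$-th relative matching map is $C_{1+m}\to C[\partial F[1+m]]$. ∎

We abbreviate
$$T_cY=|Y\times_CC_{/c}| .$$
This is the fiber of $(PY)_0\to C_0$ over $c$. By (R3) and the remark after Definition 2.4, it is also the homotopy fiber.

For a left fibration $L$, the natural map $\mathrm{Fib}_cL\to T_cL$, $y\mapsto(y,\mathrm{id}_c)$, is a level equivalence. Indeed, it is induced by a section of $\epsilon$ in degree $0$, followed by $\eta$.

Define $\mathrm{Tw}(C)_m=C_{2m+1}$, regarding $[2m+1]$ as the join of $[m]^{op}$ and $[m]$.

**Proposition 3.4.** *The map $\mathrm{Tw}(C)\to C^{op}\times C$ is a left morphism with fibers $C(x,y)$, and a left fibration if $C$ is injectively fibrant.*

*Proof.* The initial vertex of $[m]$ corresponds to the middle edge of $[2m+1]$. So the left morphism condition is the Segal equivalence $C_{2m+1}\simeq C_m\times^h_{C_0}C_1\times^h_{C_0}C_m$.

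The $m$-th relative matching map is $C_{2m+1}\to C[K]$. Here $K\subset F[2m+1]$ is the union of the two halves and of the faces that omit both copies of a vertex of $[m]$. This map is a fibration when $C$ is fibrant. ∎

## 4. The Grothendieck Construction

We now apply Theorem 3.2 to the nerve $N=N\mathcal A$ of a small $\mathcal V$-category. The category $\mathcal D$ is still arbitrary. Let $S$ be any set of monomorphisms of $\mathcal V$ with connected targets.

The category $\mathrm{Fun}(\mathcal A,\mathcal V)$ of enriched functors has a projective model structure [Lu, Proposition A.3.3.2]. Its cofibrations are generated by the maps $\mathcal A(c,-)\times i$ with $i$ a monomorphism.

Let $\mathrm{Fun}(\mathcal A,\mathcal V)_S$ be its localization at the maps $\mathcal A(c,-)\times s$ for $s\in S$. The fibrant objects are the functors with values fibrant in $\mathcal V_S$. If $\mathcal V_S$ is Cartesian, this is the projective model structure on functors to $\mathcal V_S$, since the cofibrations and fibrant objects agree.

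Define $\int:\mathrm{Fun}(\mathcal A,\mathcal V)\to s\mathcal V_{/N}$ and $T:s\mathcal V_{/N}\to\mathrm{Fun}(\mathcal A,\mathcal V)$ by
$$\Big(\int\Phi\Big)_m=\coprod_{c_0,\dots,c_m}\Phi(c_0)\times\mathcal A(c_0,c_1)\times\dots\times\mathcal A(c_{m-1},c_m),\qquad (TY)(c)=T_cY .$$
The face $d_0$ of $\int\Phi$ uses the action of $\mathcal A$ on $\Phi$. If $Y_{r,x}$ denotes the summand of $Y_r$ with last vertex $x$, then
$$TY=\Big|\,[r]\mapsto\coprod_xY_{r,x}\times\mathcal A(x,-)\,\Big| .\tag{$*$}$$
Both functors preserve colimits and tensors with $\mathcal V$. So they have enriched right adjoints $H$ and $I$, respectively.

**Theorem 4.1.** *The adjunctions $\int\dashv H$ and $T\dashv I$ are Quillen equivalences between $\mathrm{Fun}(\mathcal A,\mathcal V)_S$ and the $S$-covariant model structure over $N\mathcal A$.*

*Proof.* First let $S=\emptyset$. The functor $\int$ preserves monomorphisms, and it preserves and reflects level equivalences. In particular it is left Quillen.

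The definitions give a natural isomorphism
$$\textstyle\int TY\cong PY .$$
Hence $T$ takes covariant equivalences to level equivalences, by Theorem 3.2.

Let $Y\to Z$ be a monomorphism. Degeneracies do not change the last vertex. So the relative latching maps of the simplicial objects in $(*)$ are coproducts of maps $i\times\mathcal A(x,-)$, where $i$ is a summand of a relative latching map of $Y\to Z$. These are projective cofibrations. Realization takes Reedy cofibrations to cofibrations, so $T$ is left Quillen.

By Theorem 3.2, $\int T$ is joined to the identity by natural covariant equivalences. In the other direction, $T\int\Phi$ is the bar construction of $\Phi$. Its augmentation $T\int\Phi\to\Phi$ is the degree $0$ part of $\epsilon:Q\int\Phi\to\int\Phi$, and so is a level equivalence. Thus $\int$ and $T$ induce inverse equivalences of homotopy categories, and both are Quillen equivalences.

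Now consider a general $S$. Its targets are connected and $N_0$ is a set, so the new localizing maps over $N$ are the maps $\{c\}\times s$. The functor $T$ takes $\{c\}\times s$ to $\mathcal A(c,-)\times s$. The functor $\int$ takes $\mathcal A(c,-)\times s$ to $N_{c/}\times s$, which is covariantly equivalent to $\{c\}\times s$ by Corollary 3.3. Apply (L1) to each. ∎

**Remark 4.2.** In [Ra2, Section 4.2], $T$ is left Quillen into the projective structure only under an extra hypothesis on $I$. The proof above shows that this hypothesis always holds.

## 5. Localized Left Fibrations

From now on $\mathcal D=\Theta_k\times\Delta^{n-k}$, and $S$ is either the set of Section 2.3 or empty. In the first case, "coCartesian" means $S$-covariant.

An *enriched Segal space* is a Segal base $C$ with $C_0$ constant. Nerves and Segal $(\infty,n+1)$-categories are examples. Throughout this section $C$ is an enriched Segal space.

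### 5.1. Working Fiber by Fiber

**Lemma 5.1.** *Let $K\in\mathcal V$ be constant, and let $x$ range over the vertices of $K(t)$.*

1. *An object $A$ over $K$ is local if and only if every $\mathrm{Fib}_xA$ is local.*
2. *A map $A\to A'$ over $K$ is a level equivalence, or an $S$-equivalence, if and only if every $\mathrm{Fib}_xA\to\mathrm{Fib}_xA'$ is one.*

*Proof.* We may assume that $K$ is fibrant and that the maps to $K$ are fibrations. Let $M\to M'$ be in $S$. Both $\mathrm{Map}(M',K)$ and $\mathrm{Map}(M,K)$ are equivalent to $K(t)$. So $K$ is local, and every map $M'\to K$ is homotopic to a constant one.

(1) The map $\mathrm{Map}(M',A)\to\mathrm{Map}(M,A)$ lies over this equivalence. On fibers over $x$ it is $\mathrm{Map}(M',\mathrm{Fib}_xA)\to\mathrm{Map}(M,\mathrm{Fib}_xA)$.

(2) The claim about level equivalences holds because $K(t)\to K(d)$ is surjective on components.

Replace $x:*\to K$ by a fibration $K'\to K$. Up to level equivalence, pullback along it takes $M\to M'\to K$ to $\Omega\times M\to\Omega\times M'$, where $\Omega$ is a fiber of $K'(t)\to K(t)$. This is an $S$-equivalence, since $\mathcal V_S$ is simplicial. By (L1) and (L2), $\mathrm{Fib}_x$ preserves $S$-equivalences.

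For the converse, replace $A$ and $A'$ by local objects over $K$. The maps on fibers are then $S$-equivalences between local objects, hence level equivalences. ∎

**Corollary 5.2.** *A left fibration $L\to C$ is $S$-covariantly fibrant if and only if its fibers are local. In particular, if $C$ is an $(\infty,n+1)$-category, then $C_{c/}\to C$ and $\mathrm{Tw}(C)\to C^{op}\times C$ are coCartesian fibrations.*

*Proof.* By (L2), fibrancy means that $L_0$ is local. Apply Lemma 5.1, Corollary 3.3 and Proposition 3.4. ∎

The same proofs apply with the completeness maps omitted from $S$. So the Segal coCartesian fibrations of [Ra2] are the left fibrations whose fibers are Segal $(\infty,n)$-categories.

**Lemma 5.3.** *A map $Y\to Z$ over $C$ that is an $S$-equivalence in each degree is an $S$-covariant equivalence.*

*Proof.* By Theorem 3.2(1) and (R1), it suffices to treat the maps $Y_r\to Z_r$. So we may assume that $Y$ and $Z$ lie in $\mathcal V$. For fibrant $L$, the space $\mathrm{Map}_{/C}(Y,L)$ is then a fiber of $\mathrm{Map}(Y,L_0)\to\mathrm{Map}(Y,C_0)$. Both $L_0$ and $C_0$ are fibrant in $\mathcal V_S$, which gives the claim. ∎

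**Proposition 5.4.** *If $k=n$ or $S=\emptyset$, the $S$-covariant model structure over $C$ is enriched over $\mathcal V_S$.*

*Proof.* Pushout products of monomorphisms are monomorphisms, and all objects are cofibrant. So it suffices that $B\times Y$ preserves weak equivalences in each variable.

In the variable $B$, this follows from (F1) and Lemma 5.3. The functor $B\times-$ takes the localizing maps to maps of the form (2.3) and to degreewise $S$-equivalences, so (L1) handles the variable $Y$. ∎

### 5.2. The Recognition Principle

The *tame* objects of $\mathcal V$ form the smallest class that contains the Segal $(\infty,n)$-categories and is closed under level equivalences and homotopy colimits. A simplicial object is tame if its terms are.

For $k=n$ the representables are nerves of strict $n$-categories, so every object is tame. For $S=\emptyset$ we declare every object tame, and the next lemma is trivial.

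**Lemma 5.5.** *Let $A,A',B$ be tame objects over a constant object $K$. Then $A\times^h_KB$ is tame. If $A\to A'$ is an $S$-equivalence over $K$, then so is $A\times^h_KB\to A'\times^h_KB$.*

*Proof.* Segal $(\infty,n)$-categories include the constant objects and are closed under homotopy limits. Homotopy pullback preserves homotopy colimits in each variable. This proves the first claim, and shows that fibers of tame objects are tame.

By Lemma 5.1, the second claim reduces to the case $K=*$. It then suffices to show that $\ell(A\times B)\to\ell A\times\ell B$ is an equivalence for tame $A$ and $B$. For Segal $(\infty,n)$-categories this follows from (F2), since Dwyer–Kan equivalences are closed under products. By (F1), both sides take homotopy colimits in either variable to homotopy colimits in $\mathcal V_S$. So the claim extends to all tame objects. ∎

**Theorem 5.6.** *Let $C$ and $Y\to C$ be tame, and let $Y\to\hat Y$ be an $S$-covariant fibrant replacement. Then $T_cY\to T_c\hat Y\simeq\mathrm{Fib}_c\hat Y$ is an $S$-equivalence for every object $c$.*

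*Consequently, a map $Y\to Z$ of tame objects over $C$ is an $S$-covariant equivalence if and only if every $T_cY\to T_cZ$ is an $S$-equivalence.*

*Proof.* Put $L=PY$. It is a left morphism, and it is tame because $(P^rY)_m\simeq Y_r\times^h_{C_0}C_{1+m}$.

Apply $\ell$ degreewise, noting that $C_0\to\ell C_0$ is a level equivalence. By Lemma 5.5, the map
$$L_m\simeq L_0\times^h_{C_0}C_m\longrightarrow\ell L_0\times^h_{\ell C_0}\ell C_m$$
is an $S$-equivalence, and its target is local. So $\ell L\to\ell C$ is a left morphism.

Let $L'$ be its homotopy pullback to $C$. This is a left morphism with $L'_m\simeq\ell L_0\times^h_{C_0}C_m$, and so it has local fibers. The map $L\to L'$ is a degreewise $S$-equivalence by Lemma 5.5. It is therefore an $S$-covariant equivalence by Lemma 5.3, and an $S$-equivalence on fibers by Lemma 5.1.

Up to level equivalence, both $L\to L'$ and $L\to P\hat Y$ are thus $S$-covariant fibrant replacements of $L$. They agree up to homotopy, so $L\to P\hat Y$ is also an $S$-equivalence on fibers. This is the first claim.

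The second follows because a map $\hat Y\to\hat Z$ of fibrant objects is a weak equivalence exactly when it is one on all fibers. ∎

**Corollary 5.7.** *Let $C$ be a Segal $(\infty,n+1)$-category. A map of Segal coCartesian fibrations over $C$ is a coCartesian equivalence if and only if it is a Dwyer–Kan equivalence on each fiber.*

*Proof.* For such a fibration $L$, each $L_m\simeq L_0\times^h_{C_0}C_m$ is a Segal $(\infty,n)$-category, so $L$ is tame. Also $T_cL\simeq\mathrm{Fib}_cL$. Apply Theorem 5.6 and (F2). ∎

### 5.3. Invariance

By Lemma 5.5, products of tame objects are also products in $\mathrm{Ho}\,\mathcal V_S$. So a tame $C$ has a homotopy category $\mathrm{Ho}_SC$, whose morphisms $x\to y$ are the maps $*\to C(x,y)$ in $\mathrm{Ho}\,\mathcal V_S$.

Call $f:C\to C'$ an *$S$-Dwyer–Kan equivalence* if it is an $S$-equivalence on mapping objects and $\mathrm{Ho}_Sf$ is essentially surjective. By (F2), this includes the Dwyer–Kan equivalences of Segal $(\infty,n+1)$-categories.

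**Theorem 5.8.** *If $f:C\to C'$ is an $S$-Dwyer–Kan equivalence of tame enriched Segal spaces, then $f_!\dashv f^*$ is a Quillen equivalence of $S$-covariant model structures.*

*Proof.* The functor $f_!$ preserves the localizing maps, so it is left Quillen. We show that $f^*$ reflects equivalences between fibrant objects and that the derived unit is an equivalence.

Let $L\to C'$ be fibrant. The equivalence $L_1\simeq L_0\times^h_{C'_0}C'_1$ and the target map $L_1\to L_0$ give maps
$$\mathrm{Fib}_yL\times C'(y,z)\to\mathrm{Fib}_zL$$
in the homotopy category. They are unital by degeneracy, and associative by the condition on $L_2$. Hence $y\mapsto\mathrm{Fib}_yL$ is a functor $\mathrm{Ho}_SC'\to\mathrm{Ho}\,\mathcal V_S$, naturally in $L$. By essential surjectivity, a map of fibrant objects that is an equivalence over each $fc$ is an equivalence on all fibers.

Now let $Y\to C$ be fibrant, hence tame, and let $f_!Y\to\hat Y$ be a fibrant replacement over $C'$. On the fiber over $c$, the derived unit is identified with
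$$T_cY\longrightarrow T_{fc}(f_!Y)\longrightarrow T_{fc}\hat Y .$$
The second map is an $S$-equivalence by Theorem 5.6. The first is the realization of maps
$$Y_r\times^h_{C_0}(C_{/c})_0\longrightarrow Y_r\times^h_{C'_0}(C'_{/fc})_0 .$$
Over $x\in C_0(t)$, these have fibers $\mathrm{Fib}_xY_r\times C(x,c)\to\mathrm{Fib}_xY_r\times C'(fx,fc)$. So they are $S$-equivalences by Lemmas 5.5 and 5.1. The derived unit is therefore a fiberwise $S$-equivalence of fibrant objects. ∎

### 5.4. A Counterexample

The following example justifies the corrections in Section 1.2. It uses the failure of Cartesianness recorded in [Ra2, Section 6.3].

**Example 5.9.** Let $\mathcal D=\Delta\times\Delta$, so that an $(\infty,2)$-category $W$ has $W_{0,\bullet}$ constant. The map $s:*\to h_{0,1}$ lies in $S$. The map $h_{1,0}\times s:h_{1,0}\to h_{1,1}$ is not an $S$-equivalence, since $W_{1,1}\to W_{1,0}$ is not an equivalence when $W$ has a non-invertible $2$-cell.

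Let $\mathcal A$ have objects $0$ and $1$, with $\mathcal A(0,1)=h_{1,0}$ and no other non-identity morphisms. An injectively fibrant replacement $C$ of $N\mathcal A$ is an $(\infty,3)$-category.

The map $\{0\}\times s$ is a coCartesian equivalence over $C$, but $T_1$ takes it to $h_{1,0}\times s$ up to level equivalence. So the recognition principle fails for arbitrary objects.

Likewise, $\mathcal A(0,-)\times s$ lifts against all objectwise fibrations of $\mathcal V_S$, but is not an objectwise $S$-equivalence. So these two objectwise classes do not define a model structure.

## 6. Exponentiability and the Universal Fibration

It remains to prove the statements that involve the homotopy theory of $(\infty,n+1)$-categories itself.

### 6.1. Exponentiability

In this subsection $k=n$. A *categorical equivalence* is a weak equivalence in the localization of $s\mathcal V$ at the families (a)–(d). The fibrant objects are Reedy fibrant over $\mathcal V_S$, so degreewise $S$-equivalences are categorical equivalences.

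The next lemma is a $\Theta_n$-analogue of a known fact about iterated Segal spaces [JFS, Section 2].

**Lemma 6.1.** *For $A\in\mathcal V$, the maps $A\to A\times h_d$ and $A\to A\times E$ are categorical equivalences.*

*Proof.* By passing to homotopy colimits we may take $A=h_{d'}$. Let $Z$ be an $(\infty,n+1)$-category. The first claim follows from (F3), since $Z_0$ is constant.

For the second we must show that $Z[E]\to Z_0$ is a level equivalence. It is an equivalence at $t$, so it suffices to show that $Z[E]$ is constant.

The object $Z[E]$ is local, being a homotopy limit of the $Z_m$. By [Re1, Theorem 6.2], it is equivalent to the subobject of invertible arrows in $Z_1$. Each non-empty fiber of $Z[E]\to Z_0\times Z_0$ has a point at $t$. Composing with that point identifies the fiber with the object $\Gamma$ of automorphisms of some object of $Z$. This $\Gamma$ is an $(\infty,n)$-category and a group object in $\mathrm{Ho}\,\mathcal V$. We show that it is constant.

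For $1\le j\le n$, the $(j-1)$-cells and $j$-cells of $\Gamma$ form a complete Segal space. Its homotopy category is a group object up to natural isomorphism. Let $u:a\to b$ be an arrow of it, with inverse $v:a'\to b'$ for the group law. Then
$$u\cdot v=(u\cdot1_{b'})\circ(1_a\cdot v)=(1_b\cdot v)\circ(u\cdot1_{a'})$$
is an isomorphism. Translations are equivalences of categories, so $u$ has both a right and a left inverse.

By completeness, the spaces of $j$-cells and $(j-1)$-cells of $\Gamma$ are therefore equivalent for each $j$. The Segal condition now shows that $\Gamma$ is constant. ∎

**Theorem 6.2.** *Let $p:R\to C$ be a left or right fibration over an $(\infty,n+1)$-category. Then $p^*:s\mathcal V_{/C}\to s\mathcal V_{/R}$ is left Quillen for the model structures of $(\infty,n+1)$-categories.*

*Proof.* By passing to opposites we may assume that $p$ is a left fibration. The functor $p^*$ has a right adjoint $p_*$, and it preserves monomorphisms and level equivalences. By (L1) and (L2), it suffices to pull back the maps (a)–(d) over $C$.

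(a) We have $R_j\simeq C_j\times^h_{C_0}R_0$. So in each degree the pullback is a coproduct of maps $M\times^h_{C_0}R_0\to M'\times^h_{C_0}R_0$. These are $S$-equivalences by Lemma 5.5.

(b) The pullback $R'$ of $R$ to $h_d\times F[m]$ is a left morphism over $F[m]$. We must show that $R'\times_{F[m]}G[m]\to R'$ is a categorical equivalence. Restriction to $G[m]$ preserves level equivalences and realizations. By Theorem 3.2 we may therefore replace $R'$ by $PR'$, and then by $P^rR'$.

Now $P^rR'$ is a coproduct of objects $B\times F[m]_{i/}$ with $B\in\mathcal V$, and $F[m]_{i/}$ is the face spanned by $i,\dots,m$. This face meets $G[m]$ in its own spine. So the map in question is a coproduct of maps $B\times(G[m-i]\to F[m-i])$, which are categorical equivalences by the Segal condition.

(c), (d) Let $W$ be $E$ or $h_d$. Since $C$ is local for $*\to W$, every map $W\to C$ is homotopic to a constant one, say at $c$. The pullback of $*\to W$ is then level equivalent to $\mathrm{Fib}_cR\to\mathrm{Fib}_cR\times W$. Apply Lemma 6.1. ∎

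### 6.2. Functor Categories and Univalence

Let $k\le n$ be arbitrary again. We write $\mathcal M^\circ$ for the $\mathcal V$-category of fibrant and cofibrant objects of an enriched model category $\mathcal M$, working in a larger universe when needed. An enriched Segal space $C$ is *complete* if the Segal space $C(t)$ is. We use two standard comparisons between strict and weak enrichment.

- **(F4)** After inverting $\emptyset$-Dwyer–Kan equivalences, the nerve gives an equivalence between $\mathcal V$-categories and enriched Segal spaces. The resulting homotopy theory is that of complete enriched Segal spaces, and every enriched Segal space has an $\emptyset$-Dwyer–Kan equivalence to a complete one. See [Ha1, Theorem 1.1] and [GH, Theorem 4.4.7 and Section 5].
- **(F5)** For small $\mathcal A$, evaluation exhibits $\mathrm{Fun}(\mathcal A,\mathcal V)^\circ$ as the functor category from $\mathcal A$ to $\mathcal V^\circ$ in this homotopy theory. That is, $[\mathcal B,\mathrm{Fun}(\mathcal A,\mathcal V)^\circ]\to[\mathcal B\times\mathcal A,\mathcal V^\circ]$ is bijective for every small $\mathcal B$ [Lu, Section A.3.4]. The invertibility hypothesis required there is automatic [La].

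Let $\mathcal U$ be the completion of $N\mathcal V^\circ$, and let $\pi:\mathcal U_{*/}\to\mathcal U$ be the slice under the terminal object. Its fiber over $A$ is $A$.

As in [Ra2], let $\mathrm{Cat}_{(\infty,n)}\subset\mathcal U$ be the full subobject on the $(\infty,n)$-categories. By Corollary 5.2, $\pi$ restricts to a coCartesian fibration over it. Let $\mathrm{coCart}(C)$ be the $\mathcal V$-category of small coCartesian fibrations over $C$, and define $\mathrm{Cart}(C)$ dually.

**Theorem 6.3.** *Let $C$ be a small enriched Segal space.*

1. *Pulling back $\pi$ is an equivalence from $\mathrm{Map}(C,\mathrm{Cat}_{(\infty,n)})$ to the space of small coCartesian fibrations over $C$. Thus every such fibration has a classifying map (universality), and the space of its classifying maps is contractible (univalence).*
2. *If $k=n$ and $C$ is an $(\infty,n+1)$-category, there are equivalences of $(\infty,n+1)$-categories*
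$$\mathrm{Fun}(C,\mathrm{Cat}_{(\infty,n)})\simeq\mathrm{coCart}(C),\qquad\mathrm{Fun}(C^{op},\mathrm{Cat}_{(\infty,n)})\simeq\mathrm{Cart}(C).$$
*Over $C^{op}\times C$, the first takes the mapping functor to $\mathrm{Tw}(C)$.*

*Proof.* (1) Let $\mathrm{LFib}(C)$ be the space of small left fibrations over $C$. We show that pullback $\theta_C:\mathrm{Map}(C,\mathcal U)\to\mathrm{LFib}(C)$ is an equivalence. Restricting to the components with local fibers then gives (1).

First we show that $\pi_0\theta_C$ is bijective. By (F4), and Theorem 5.8 with $S=\emptyset$, we may take $C=N\mathcal A$. By (F5) with $\mathcal B=*$, the source consists of the equivalence classes of functors $\Phi:\mathcal A\to\mathcal V^\circ$. The pullback of $(N\mathcal V^\circ)_{*/}$ along $N\Phi$ is $\int\Phi$, so Theorem 4.1 gives the bijection.

Next let $K$ be a small Kan complex. Descent for presheaves of spaces [Lu, Theorem 6.1.3.9] gives $\mathrm{LFib}(K\times C)\simeq\mathrm{Map}(K,\mathrm{LFib}(C))$. So $[K,\theta_C]$ is identified with $\pi_0\theta_{K\times C}$, which is bijective. The source and target of $\theta_C$ have essentially small components. The Yoneda lemma in the homotopy category of spaces, applied to each component, shows that $\theta_C$ is an equivalence.

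(2) Consider an enriched Quillen equivalence $\lambda\dashv\rho$ such that all objects in the source of $\lambda$ are cofibrant. Then $\rho$ is a Dwyer–Kan equivalence on fibrant and cofibrant objects. It is essentially surjective, and
$$\underline{\mathrm{Map}}(\rho\Phi,\rho\Psi)\cong\underline{\mathrm{Map}}(\lambda\rho\Phi,\Psi)\simeq\underline{\mathrm{Map}}(\Phi,\Psi),$$
because $\lambda\rho\Phi\to\Phi$ is a weak equivalence of cofibrant objects.

Choose $\mathcal A$ with $N\mathcal A$ equivalent to $C$. Apply this observation to $I$ and to the base change functors of Theorem 5.8, and apply (F5) to the functors with local values. We obtain
$$\mathrm{Fun}(C,\mathrm{Cat}_{(\infty,n)})\simeq\mathrm{Fun}(\mathcal A,\mathcal V)_S^\circ\xrightarrow[\simeq]{\ I\ }\mathrm{coCart}(N\mathcal A)\simeq\mathrm{coCart}(C).$$
The mapping objects are local by Proposition 5.4, so this is an equivalence of $(\infty,n+1)$-categories. Taking opposites gives the version for $\mathrm{Cart}(C)$.

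The equivalence $T\int\Phi\to\Phi$ shows that $I\Phi\simeq\int\Phi$. The definitions give $\int\mathcal A(-,-)\cong\mathrm{Tw}(N\mathcal A)$. Finally, for an $\emptyset$-Dwyer–Kan equivalence $f:C\to C'$, the map from $\mathrm{Tw}(C)$ to the homotopy pullback of $\mathrm{Tw}(C')$ is an equivalence on fibers, hence a level equivalence. This identifies $\mathrm{Tw}(C)$ with the image of the mapping functor. ∎

This completes the proof of the main theorem.

## 7. What Is Left Open?

1. **Objects That Are Not Tame.** For $k<n$, Theorem 4.1 still applies to all objects over a nerve. By Example 5.9, however, their coCartesian equivalences are not detected by the objects $T_cY$. We do not know an equally explicit test.
2. **Avoiding Rectification.** Theorem 3.2 holds over weak bases. It would be interesting to use it to prove Theorem 6.3 without (F4) and (F5), perhaps by combining it with the methods of [CRS].
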